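# A Decidability Dichotomy and Tight Complexity Bounds for Propositional Schemata

Claude

*Autonomous unpublished manuscript*

## Abstract

Propositional schemata extend propositional logic with indexed propositions and with iterated connectives whose bounds depend on integer parameters. Aravantinos, Caferra and Peltier proved that satisfiability is decidable, in doubly exponential time, for *bound-linear* schemata, and that it is undecidable for two nearby classes. We classify the classes obtained by fixing the linear parts of indices and bounds, with any number of parameters, any coefficients and any number of indices per proposition. Such a class is decidable exactly when each expression involves at most one bound variable and the components of an associated graph have bounded size. When the ranges of the iterations are unrestricted, this criterion is itself decidable. We also settle the complexity of bound-linear schemata: satisfiability is NEXPTIME-complete with unary numbers and EXPSPACE-complete with binary numbers.

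## 1. Introduction

A circuit whose width is left open is described by a family of propositional formulae. A *schema* writes such a family as one expression. For instance,

$$\bigwedge_{i=0}^{n-1}\big((q_i\Leftrightarrow p_{2i})\wedge(r_i\Leftrightarrow p_{2i+1})\big)$$

splits a bus into its even and odd lines, and

$$\bigwedge_{i=0}^{m-1}(q_i\Leftrightarrow p_i)\wedge\bigwedge_{j=0}^{n-1}(r_j\Leftrightarrow p_{j+m})$$

concatenates two words. Verifying a property for all widths amounts to showing that a schema is unsatisfiable for all values of its parameters.

Aravantinos, Caferra, and Peltier (2011a) gave a decision procedure for bound-linear schemata, which have one parameter $n$ and indices of the form $\alpha n\pm i+\gamma$ or $\alpha n+\gamma$. They also showed that allowing the index $2i$, or the index $i+m$ with a second parameter $m$, can lead to undecidability. Our two examples use exactly these indices, yet both belong to decidable classes. What matters is how the indices fit together. Join two values of bound variables when they address the same cell, ignoring additive constants. If the resulting components have bounded size, the instances of the schema can be folded into words. If not, they contain arbitrarily large grids.

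We turn this observation into a complete classification. The paper is organized as follows.

- Section 2 defines *signatures*, which fix the linear parts of expressions, and *frames*, which also fix the ranges of the iterations. It states the dichotomy (Theorem 2.6).
- Section 3 discusses earlier work.
- Section 4 gives one algorithm for all the decidable frames. It computes the set of parameter values at which a schema is satisfiable.
- Section 5 proves that every other frame is undecidable.
- Section 6 derives an explicit, decidable criterion for signatures (Theorem 6.2).
- Section 7 replaces the doubly exponential bound for bound-linear schemata by matching upper and lower bounds (Theorem 7.1).
- Section 8 concludes and states what remains open.

## 2. Schemata, Signatures and Frames

### 2.1 Syntax and Semantics

We fix *parameters* $\vec n=(n_1,\dots,n_d)$, with $d\ge1$, ranging over $\mathbb N$. A *form* is a homogeneous linear function of $\vec n$.

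*Schemata* are built with $\neg,\wedge,\vee$ and the *iterations* $\bigwedge_{i=a}^b\phi$ and $\bigvee_{i=a}^b\phi$. The atoms are $\top$, $\bot$, the indexed propositions $p_{\vec c}$ and, outside iterations only, the arithmetic atoms $a<b$. The *index* $\vec c$ is a tuple whose length depends on $p$. Its entries, like $a$ and $b$, are integer affine expressions in the parameters and the *counters* (bound variables) of the enclosing iterations. Distinct iterations have distinct counters.

An interpretation assigns values to the parameters and a truth value to $p_{\vec z}$ for every integer point, or *cell*, $\vec z$. Iterations are read as quantifiers over the integers of $[a,b]$. The *spectrum* of a schema is the set of values of $\vec n$ at which it has a model. The schema is *satisfiable* if its spectrum is non-empty. Each instance is a propositional formula, so satisfiability is recursively enumerable (r.e.).

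The *depth* of a schema is the nesting depth of its iterations. A schema is *flat* if its depth is at most 1, and *monadic* if all its indices have length 1.

**Definition 2.1 (Aravantinos et al., 2011a)**
A schema is *bound-linear* if it is monadic, has one parameter $n$, its lower bounds have the form $\alpha n+\gamma$, and its indices and upper bounds have the form $\alpha n+\beta i+\gamma$, where $i$ is a counter and $\beta\in\{-1,0,1\}$.

### 2.2 Signatures and Frames

**Definition 2.2 (Signature)**
A *signature* $\Sigma$ consists of finitely many *sorts*, each with a positive dimension, and finitely many *links*. Some sorts of dimension 1 are designated as *counter sorts*. A link from counter sorts $s_1,\dots,s_k$ ($k\geq1$) to a sort $s$ is a map

$$\lambda(x_1,\dots,x_k)=x_1\vec\beta_1+\dots+x_k\vec\beta_k+\vec\alpha(\vec n),$$

where each $\vec\beta_r$ is a non-zero vector of $\mathbb Z^{\dim s}$ and $\vec\alpha$ is a tuple of integer forms. The link is *unary* if $k=1$. The identity map of every counter sort is a link.

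A schema belongs to $\mathfrak C(\Sigma)$ if its symbols can be given sorts, and its counters counter sorts, so that the following holds. Every index of a symbol of sort $s$, and every bound of a counter of sort $s$, either contains no counter or has the form $\lambda(i_1,\dots,i_k)+\vec\gamma$. Here $\lambda$ is a link to $s$, the $i_r$ are counters of the required sorts, and $\vec\gamma$ is any integer vector.

Thus a signature leaves the additive constants, the Boolean structure and the number of symbols free. Every schema belongs to $\mathfrak C(\Sigma)$ for a signature that can be read off from it.

**Definition 2.3 (Frame)**
A *frame* $\mathcal F$ is a signature together with a *range* $R_s=[a_s,b_s]$ for each counter sort $s$. The ends are integer forms, and $b_s-a_s$ is non-zero with non-negative coefficients.

The class $\mathfrak C(\mathcal F)$ is defined like $\mathfrak C(\Sigma)$, with one more condition. There must be a constant $K$, depending on the schema, such that for all $\vec n$ every value of a counter of sort $s$ lies in $[a_s-K,b_s+K]$.

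This last condition is a Presburger sentence, so membership in $\mathfrak C(\mathcal F)$ is decidable.

### 2.3 Narrow Frames

**Definition 2.4**
Suppose that all links of $\mathcal F$ are unary, and let $\vec n\in\mathbb Q_{\ge0}^d$. The vertices of the graph $G(\vec n)$ are the pairs $(s,x)$, where $s$ is a counter sort and $x$ is a rational point of $R_s(\vec n)$. Two vertices $(s,x)$ and $(s',y)$ are adjacent if $\lambda(x)=\lambda'(y)$ for links $\lambda$ from $s$ and $\lambda'$ from $s'$ to the same sort.

A frame is *narrow* if all its links are unary and there is a number $L$ such that, for all $\vec n$, every component of $G(\vec n)$ has at most $L$ vertices.

**Example 2.5**
Take a single sort.

- A bound-linear schema belongs to a frame with range $[-Mn,Mn]$ and links $\pm x+\alpha n$. The component of $x$ is contained in $\pm x+n\mathbb Z$, so the frame is narrow.
- The links $x$ and $2x$ give a narrow frame on the range $[n,3n]$, but not on $[0,n]$.
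- The links $x$ and $x+m$ give a narrow frame on the range $[0,5m]$, but not on $[0,n]$.

**Theorem 2.6 (Dichotomy)**

1. There is an algorithm which, given a schema that belongs to $\mathfrak C(\mathcal F)$ for some narrow frame $\mathcal F$, computes a Presburger formula defining its spectrum. In particular, satisfiability is decidable for these schemata. The frame need not be supplied.
2. If $\mathcal F$ is not narrow, then satisfiability for $\mathfrak C(\mathcal F)$ is r.e.-complete. If all links are unary, this already holds for flat schemata.

The following notation is used throughout. Let $\lambda(x)=x\vec\beta+\vec\alpha(\vec n)$ and $\lambda'(y)=y\vec\beta'+\vec\alpha'(\vec n)$ be unary links from $s$ and $s'$ to the same sort. If $\vec\beta$ and $\vec\beta'$ are not proportional, an equation $\lambda(x)+\vec\gamma=\lambda'(y)$ has at most one solution.

Otherwise we call $e=(\lambda,\lambda')$ a *coupling* from $s$ to $s'$. We write $\vec\beta=\mu\vec v$ and $\vec\beta'=\mu'\vec v$, with $\vec v$ a primitive integer vector, and put

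$$C_e=\{\vec n\in\mathbb Q^d_{\ge0}\mid \vec\alpha(\vec n)-\vec\alpha'(\vec n)\in\mathbb Q\vec v\}.$$

Outside the cone $C_e$, the equation $\lambda(x)=\lambda'(y)$ has no solution. On $C_e$, it is equivalent to $y=f_e(x)$, where $f_e(x)=(\mu/\mu')x+\alpha_e(\vec n)$ for a rational form $\alpha_e$. In dimension 1, every pair of links is a coupling and $C_e$ is the whole orthant.

## 3. Related Work

The closest work is that of Aravantinos et al. (2011a) on **bound-linear schemata**. Their reduction to regular schemata folds the indices along the multiples of $n$, an idea we reuse in Section 7. Their two undecidable classes correspond to the two non-narrow frames of Example 2.5. They also restrict the additive constants in these classes, which we do not.

Other **decidable classes** include the regularly nested schemata (Aravantinos, Caferra, & Peltier, 2010a) and the linked and pure overlap schemata of Cerna (2014), which have several parameters. These results provide proof calculi and sufficient conditions for decidability. We know of no earlier necessary and sufficient condition.

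The **complexity** of restricted classes was studied by Aravantinos, Caferra, and Peltier (2010b, 2011b), in the second paper through translations to and from linear temporal logic. For a decidable class of schemata, Peltier (2014) proved PSPACE-completeness when numbers are polynomially bounded and EXPSPACE-completeness in general. We obtain the same bounds for flat bound-linear schemata and claim no novelty for them. For nested schemata, our counting of witnesses and our lower bound adapt ideas from two-variable logic (Etessami, Vardi, & Wilke, 2002).

In **array logics**, index shifts are a known source of undecidability. The tangle-free fragment of Wang and Appel (2023) excludes them by a condition similar in spirit to the cycle condition of Section 6.

The contrast between **bounded width and grids** goes back to Seese (1991). His theorem concerns full monadic second-order theories, so it does not give undecidability for flat schemata. Semilinearity of spectra under width bounds appears in the work of Fischer and Makowsky (2004). Cutting intervals along the orbits of their endpoints is standard for systems of isometries (Gaboriau, Levitt, & Paulin, 1994).

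## 4. A Decision Procedure for Narrow Frames

We cover the values of the counters by boundedly many arithmetic progressions, called tracks. When the tracks are written one above the other, every comparison made by the schema can be checked by a finite automaton.

### 4.1 Layouts

Let $\phi$ be a schema in which every index and every bound contains at most one counter. An expression without a counter is regarded as containing a dummy counter whose only value is 0. The *tests* of $\phi$ are the following relations between integers $x$ and $y$, each attached to a counter:

- $\vec c(x)=\vec c\,'(y)$, for any two occurrences $p_{\vec c(i)}$ and $p_{\vec c\,'(j)}$ of a symbol, possibly the same occurrence, with $x$ attached to $i$ and $y$ to $j$;
- $a(x)\le y$ and $y\le b(x)$, for each iteration with counter $j$ and bounds $a,b$, with $x$ attached to the counter in the bound and $y$ to $j$;
- the arithmetic atoms, attached to the dummy counter.

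**Definition 4.1 (Layout)**
A *track* is a progression $z+wu$, $0\le u\le\ell$, with $z,w\in\mathbb Z$, $w\neq0$ and $\ell\in\mathbb N$. A *layout of size $B$* for $\phi$ at $\vec n$ assigns to each counter at most $B$ tracks, with $|w|\le B$, such that:

1. every value taken by the counter at $\vec n$ lies on one of its tracks;
2. for each test and each pair of tracks of its counters, the set of pairs of positions $(u,v)$ that pass the test is defined by a Boolean combination of at most $B$ constraints $u\le h$, $v\le h$ or $u-v\le c$, where $h\in\mathbb N$ and $|c|\le B$.

Tracks may overlap. The thresholds $h$ are not bounded.

**Lemma 4.2**
There is an algorithm that computes a Presburger definition of the spectrum of $\phi$, provided that for some $B$ the schema has a layout of size $B$ at every $\vec n$.

*Proof.* The *shape* of a layout consists of all its data except the origins $\vec z$, the lengths $\vec\ell$ and the thresholds $\vec h$. There are finitely many shapes of size $B$, up to equivalence of Boolean combinations. For a shape $\tau$, conditions 1 and 2 are expressed by a Presburger formula $\mathit{Valid}_\tau(\vec n,\vec z,\vec\ell,\vec h)$. We try $B=1,2,\dots$ until the sentence

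$$\forall\vec n\ \bigvee_\tau\exists\vec z\,\vec\ell\,\vec h\ \mathit{Valid}_\tau$$

is true.

For each shape we build a formula $\mathit{Sat}_\tau(\vec\ell,\vec h)$ of the weak monadic second-order logic of $(\mathbb N,<)$. By condition 2, all tests can be written in this logic. For each occurrence $o$ of an indexed proposition and each track $t$ of its counter, the formula existentially quantifies a set $P_{o,t}\subseteq[0,\ell_t]$. It then asserts two things.

First, the sets are *consistent*. Whenever positions $u$ on $t$ and $v$ on $t'$ pass the equality test of two occurrences $o,o'$ of one symbol, we have $u\in P_{o,t}\Leftrightarrow v\in P_{o',t'}$.

Second, the translation of $\phi$ holds. An iteration $\bigvee_{j=a}^b$ becomes a finite disjunction over the tracks $t$ of $j$, followed by a quantifier $\exists v\le\ell_t$ guarded by the two bound tests. Iterated conjunctions are treated dually. An occurrence $o$ becomes membership of the current position in $P_{o,t}$, and an arithmetic atom becomes its test.

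Suppose that $\mathit{Valid}_\tau$ holds. Consistent families of sets are exactly those induced by interpretations. By condition 1 and induction on subformulae, the translation has the truth value of $\phi$. Hence the spectrum is defined by

$$\bigvee_\tau\exists\vec z\,\vec\ell\,\vec h\,(\mathit{Valid}_\tau\wedge\mathit{Sat}_\tau).$$

Finally, by the theorem of Büchi (1960), the words that mark a tuple of positions satisfying $\mathit{Sat}_\tau$ form an effectively regular language. Annotate each letter with the set of marks that come after it. The marked positions are then sums of letter counts. By the theorem of Parikh (1966), the letter counts of a regular language form an effectively semilinear set. So $\mathit{Sat}_\tau$ is effectively equivalent to a Presburger formula. □

### 4.2 Existence of Layouts

**Lemma 4.3**
If $\mathcal F$ is narrow and $\phi\in\mathfrak C(\mathcal F)$, then for some $B$ the schema $\phi$ has a layout of size $B$ at every $\vec n$.

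*Proof.* Fix $\vec n\in\mathbb N^d$. The notation $O(1)$ denotes bounds that depend on $\phi$ and $\mathcal F$ but not on $\vec n$.

*Step 1: absorbing the constants.* Let $\Gamma$ bound the norm of the difference of any two constant vectors in $\phi$. Call a coupling *live* if $\vec\alpha(\vec n)-\vec\alpha'(\vec n)$ is within distance $\Gamma$ of the line $\mathbb R\vec v$. An equality test between two links that form a non-live coupling has no solution.

We use the bound of Hoffman (1952): for every matrix $A$ there is $H$ such that each $\vec n\ge0$ is within distance $H\|A\vec n\|$ of the cone $\{\vec m\ge0\mid A\vec m=0\}$. There are finitely many sets of couplings, and their cones are rational. So there is a rational point $\vec m\geq 0$, with $\|\vec m-\vec n\|=O(1)$, that lies in $C_e$ for every live $e$.

From now on, the ranges and the maps $f_e$ are taken at $\vec m$, while the tests are still taken at $\vec n$. Each value of a counter of sort $s$ is within $O(1)$ of $R_s$. For a live coupling $e=(\lambda,\lambda')$, we have at $\vec n$

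$$\lambda(x)+\vec\gamma-\lambda'(y)-\vec\gamma\,'=\mu'\,(f_e(x)-y)\,\vec v+\vec\varepsilon,$$

where $\vec\varepsilon=O(1)$ does not depend on $x,y$. This also covers bound tests, for which $\lambda'$ is an identity. Therefore every test between two non-dummy counters either has at most one solution or has the form

$$y-f_e(x)\bowtie c,\qquad {\bowtie}\in\{\le,=,\ge\},\quad c=O(1),\quad e\text{ live}.\tag{1}$$

*Step 2: cutting the ranges.* Let $Z$ be the union of the components of $G(\vec m)$ that contain an end of a range. By narrowness, $|Z|=O(1)$. The points of $Z$ cut the ranges into closed intervals of positive length, which we call *pieces*. A range reduced to a point has no piece.

Let $e$ be a live coupling from $s$ to $s'$, and let $P$ be a piece of $R_s$. We claim that $f_e(P)$ either is a piece of $R_{s'}$ or has no interior point in $R_{s'}$. The interior of $f_e(P)$ contains no point of $Z$ of sort $s'$, since such a point would be adjacent to an interior point of $P$. In particular it contains no end of $R_{s'}$. So if this interior meets $R_{s'}$, then $f_e(P)\subseteq R_{s'}$. The ends of $f_e(P)$ are then adjacent to those of $P$ and belong to $Z$. This proves the claim.

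Split each piece at its midpoint. Each *half* $\sigma$ runs from a point $z_\sigma\in Z$ to a midpoint $z_\sigma+\delta_\sigma$, where $\delta_\sigma$ may be negative. For halves $\sigma$ of $R_s$ and $\tau$ of $R_{s'}$, the claim leaves two cases:

- $f_e(\sigma)=\tau$, in which case $f_e(z_\sigma)=z_\tau$ and $\delta_\tau=(\mu/\mu')\delta_\sigma$;
- $f_e(\sigma)$ and $\tau$ have disjoint interiors.

The first case generates an equivalence relation on the $O(1)$ halves. Within a class, each ratio $\delta_\tau/\delta_\sigma$ is a product of $O(1)$ slopes of couplings. Clearing denominators gives a rational $\ell>0$ for each class, and non-zero integers $w_\sigma=O(1)$, such that $\delta_\sigma=w_\sigma\ell$.

*Step 3: the tracks.* For each half $\sigma$ of $R_s$, give each counter of sort $s$ the tracks

$$z+w_\sigma u,\qquad 0\le u\le\lfloor\ell\rfloor,$$

for all integers $z$ with $|z-z_\sigma|\le K'$. For a large enough $K'=O(1)$, these tracks cover all values of the counter. Each of them stays within $K'$ of its half. The dummy counter, and the counters whose range is a point, have $O(1)$ values. They receive one track of length 0 for each value.

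It remains to check condition 2. If one of the two tracks has length 0, the test defines an interval of positions on the other. If the test has at most one solution, it defines at most one pair. Both sets are definable with thresholds.

Otherwise the test has the form (1), and the tracks $x=z+w_\sigma u$ and $y=z'+w_\tau v$ come from halves $\sigma$ and $\tau$.

If $f_e(\sigma)=\tau$, then

$$y-f_e(x)=w_\tau(v-u)+(z'-f_e(z)),\qquad z'-f_e(z)=O(1).$$

The test is then a Boolean combination of at most two constraints $u-v\le c'$ with $c'=O(1)$.

In the other case, $y-f_e(x)$ does not change sign on $\sigma\times\tau$. Say it is non-negative there, the opposite case being symmetric. The function $g(u,v)=y-f_e(x)-c$ is then at least $-O(1)$ on the box of positions. It is affine, and both its coefficients are bounded away from 0. Hence $g\le0$ only at $O(1)$ points, near the corner of the box where $g$ is least. So the test or its negation has $O(1)$ solutions, and thresholds define it. □

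Lemmata 4.2 and 4.3 prove the first part of Theorem 2.6.

## 5. Undecidability Results

We reduce from the *rectangle tiling problem*: given finitely many square tiles with coloured sides, is there a non-empty rectangle tiled so that adjacent sides match and the border is white? This problem is r.e.-complete, by the usual simulation of Turing machines (see van Emde Boas, 1997). We freely use symbols with values in a finite set, coded by Boolean symbols of the same sort.

### 5.1 Links with Several Arguments

**Lemma 5.1**
If $\mathcal F$ has a link with at least two arguments, then satisfiability for $\mathfrak C(\mathcal F)$ is r.e.-hard.

*Proof.* Let $\lambda$ be such a link, from $s_1,\dots,s_k$. We freeze its arguments $r\ge3$ by placing the whole schema under the iterations $\bigwedge_{i_r=a_{s_r}}^{a_{s_r}}$, and write $\lambda(i,j)$ for the resulting index.

A symbol $\mathit{col}$ of sort $s_1$ marks *columns* in $R_{s_1}$, and a symbol $\mathit{row}$ of sort $s_2$ marks *rows* in $R_{s_2}$. A tile-valued symbol $t$ places the tile $t_{\lambda(i,j)}$ in column $i$ and row $j$. To say that $\psi$ holds for all consecutive columns $i,i'$, we write

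$$\bigwedge_{i=a_{s_1}}^{b_{s_1}}\ \bigwedge_{i'=i+1}^{b_{s_1}}\Big(\mathit{col}_i\wedge\mathit{col}_{i'}\wedge\bigwedge_{l=i+1}^{i'-1}\neg\mathit{col}_l\ \Rightarrow\ \psi\Big).$$

First and last columns, and rows, are handled in the same way. So a schema of $\mathfrak C(\mathcal F)$ can state that there is at least one column and one row, and that the marked columns and rows carry a tiling with white border. Any model yields such a tiling.

Conversely, let a tiling of width $\kappa$ be given. Take the parameters large. Mark $\kappa$ consecutive integers as columns, and mark rows at distance $D$ from one another, with $D\|\vec\beta_2\|>\kappa\|\vec\beta_1\|$. Then $\lambda$ is injective on the marked pairs, so $t$ can be defined from the tiling. □

### 5.2 Unbounded Components

Assume now that all links are unary and that $\mathcal F$ is not narrow.

**Lemma 5.2**
For every $H$ there are $\vec n\in\mathbb Q^d_{\geq0}$, intervals $J_t\subseteq R_{s_t}(\vec n)$ of positive length ($1\le t\le H$), and couplings $e_t$ from $s_t$ to $s_{t+1}$, such that $\vec n\in C_{e_t}$ and $f_{e_t}(J_t)=J_{t+1}$. Moreover, intervals of the same sort are pairwise disjoint.

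*Proof.* Unary links are injective, so the graphs $G(\vec n)$ have bounded degree. Delete the ends of the ranges, and the endpoints of all edges given by pairs of links that are not couplings. This deletes a bounded number of vertices, so each component splits into a bounded number of parts. The remaining components therefore still have unbounded size, and one of them contains a simple path $x_1,\dots,x_H$. Its edges come from couplings and its vertices are interior to the ranges. Take a small enough interval around $x_1$ and its successive images. □

We store the rows of a tiling in the intervals $J_t$. A coupling copies the top colours of one row onto the bottom of the next. Couplings may stretch or reverse intervals, so rows are padded with blanks $\square$ and may run in either direction.

Each integer of each range $R_s$ carries a label, given by symbols of sort $s$. A *row* is an interval whose labels, read from left to right or from right to left, spell

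$$\triangleright\ \square^*\,t_1\,\square^*\,t_2\cdots t_\kappa\,\square^*\ \triangleleft .$$

Here $\kappa\ge1$, and $t_1,\dots,t_\kappa$ are tiles whose adjacent sides match and whose two outer sides are white. All positions of a row also carry the same *entry*, which is a coupling to $s$ or "none", and the same *exit*, which is a coupling from $s$ or "none". A row without entry must have a white bottom. A row without exit must have a white top.

If $x$ lies in a row with exit $e$, let $\mathit{out}_e(x)$ be the marker or the top colour found at $x$. In all other cases, including padding, let it be $\square$. Define $\mathit{in}_e(x)$ likewise from the entry and the bottom colour. Both depend only on the label of $x$.

The schema $\phi$ is the conjunction of four conditions.

**(A)** Each range is a concatenation of rows and idle positions. This is a regular condition on the labels. It is expressed by one iteration relating the states of an automaton at $i$ and $i+1$, with conditions on the states at $a_s$ and $b_s+1$.

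**(B)** Some row has no entry.

**(C)** For each coupling $e=(\lambda,\lambda')$ from $s$ to $s'$, a symbol $\mathit{wire}^e$ of the common target sort satisfies

$$\bigwedge_{i=a_s}^{b_s}\Big(\mathit{wire}^e_{\lambda(i)}=\mathit{out}_e(i)\ \wedge\bigwedge_{0<|k|<|\mu|}\mathit{wire}^e_{\lambda(i)+k\vec v}=\square\Big),$$

$$\bigwedge_{j=a_{s'}}^{b_{s'}}\Big(\mathit{wire}^e_{\lambda'(j)}=\mathit{in}_e(j)\ \wedge\bigwedge_{0<|k|<|\mu'|}\mathit{wire}^e_{\lambda'(j)+k\vec v}=\square\Big).$$

The conjunctions over $k$ are ordinary finite conjunctions.

**(D)** This condition prevents a row from writing on a part of the wire that is never read. For each coupling $e$, the statement "the segments $\lambda(R_s)$ and $\lambda'(R_{s'})$ meet" is a quantifier-free arithmetic formula in $\vec n$. We require that it hold if some row has exit $e$.

Let $y^-$ and $y^+$ be the ends of $\lambda'(R_{s'})$, named so that $y^+-y^-\in\mathbb N\vec v$. For each sign we take a fresh symbol $g^\pm$ of the target sort and require

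$$g^\pm_{y^\pm\pm\vec v}\ \wedge\ \bigwedge_{i=a_s}^{b_s}\Big(\big(g^\pm_{\lambda(i)}\Rightarrow \mathit{exit}_i\ne e\big)\wedge\bigwedge_{|k|\le|\mu|}\big(g^\pm_{\lambda(i)+k\vec v}\Rightarrow g^\pm_{\lambda(i)+(k\pm1)\vec v}\big)\Big).$$

The schema $\phi$ is flat and belongs to $\mathfrak C(\mathcal F)$.

**Lemma 5.3**
The schema $\phi$ is satisfiable iff some rectangle can be tiled.

*Proof.* Take a model and a row $\rho$ with exit $e=(\lambda,\lambda')$. By (D), the segments $\lambda(R_s)$ and $\lambda'(R_{s'})$ meet, so they lie on one line. The cells of this line are spaced by $\vec v$, because $\vec v$ is primitive.

Suppose that $\lambda(x)$ lies beyond $y^+$ for some $x\in\rho$. Then all cells from $y^+$ to $\lambda(x)$ lie in $\lambda(R_s)$. So $g^+$ propagates to $\lambda(x)$, contradicting (D). The same argument applies to $y^-$. Hence $\lambda(\rho)\subseteq\lambda'(R_{s'})$.

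Read the wire between the images of the two markers of $\rho$, and delete the blanks. By the first formula of (C), the result is $\triangleright c_1\cdots c_\kappa\triangleleft$, where $c_1,\dots,c_\kappa$ are the top colours of $\rho$. By the second formula, the same word is obtained by reading $\mathit{in}_e$ along an interval of $R_{s'}$ and deleting the blanks. By (A), this interval is a row $\rho'$ with entry $e$ and bottom colours $c_1,\dots,c_\kappa$.

The map $\rho\mapsto\rho'$ is injective, since $\rho'$ determines $e$ and $\lambda$ is injective. The row given by (B) is not in its image. Starting from this row and applying the map repeatedly, we therefore never revisit a row. There are finitely many rows, so we reach one without exit. The rows visited form a tiling with white border.

Conversely, take a tiling of width $\kappa$ and height $H$, and apply Lemma 5.2. Choose $\kappa+2$ rational points in $J_1$ and transport them to every $J_t$. All ranges and links are homogeneous. After multiplying by a common denominator, we may thus assume that $\vec n$ and all these points are integral.

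Place the two markers and the $t$-th row of the tiling on the points of $J_t$, with blanks in between. Give this row the entry $e_{t-1}$ and the exit $e_t$, using "none" at the two ends of the sequence. Leave all other positions idle. Then (A) and (B) hold.

The non-blank values of $\mathit{out}_e$ and $\mathit{in}_e$ correspond exactly under $f_e$. Write them on the corresponding cells of $\mathit{wire}^e$, and write $\square$ elsewhere. Every non-blank cell lies in both $\lambda(\mathbb Z)$ and $\lambda'(\mathbb Z)$, so (C) holds. Finally, make $g^\pm$ true exactly at the cells $y^\pm\pm k\vec v$ with $k\ge1$. Since $\lambda(J_t)=\lambda'(J_{t+1})$ for $e_t=(\lambda,\lambda')$, condition (D) holds. □

Lemmata 5.1 and 5.3 complete the proof of Theorem 2.6.

## 6. An Effective Criterion for Signatures

The bound-linear class places no restriction on the size of the ranges. For classes of this kind, narrowness reduces to linear algebra.

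**Definition 6.1**
A *cycle* is a closed walk $e_1,\dots,e_k$ of couplings between counter sorts. On its cone $C=\bigcap_t C_{e_t}$, it defines the map

$$f_{e_k}\circ\dots\circ f_{e_1}:\ x\mapsto\beta x+\alpha(\vec n).$$

The cycle is *bad* if $C\ne\{0\}$ and one of the following holds:

- $|\beta|\ne1$;
- $\beta=1$, and $\alpha$ is zero at one point of $C\setminus\{0\}$ and non-zero at another.

**Theorem 6.2**
If all links of $\Sigma$ are unary and no cycle is bad, then the algorithm of Theorem 2.6 applies to every schema of $\mathfrak C(\Sigma)$. Otherwise, satisfiability for $\mathfrak C(\Sigma)$ is r.e.-complete. One can decide from $\Sigma$ which case holds.

*Proof.* Put $|\vec n|=n_1+\dots+n_d$. Let $\mathcal F_M$ be the frame over $\Sigma$ in which all ranges are $[-M|\vec n|,M|\vec n|]$. By induction on the nesting of iterations, every schema of $\mathfrak C(\Sigma)$ belongs to some $\mathfrak C(\mathcal F_M)$. By Theorem 2.6, we may assume that the links are unary. It then suffices to show that all $\mathcal F_M$ are narrow iff no cycle is bad, and that this is decidable.

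Suppose that a cycle is bad with $|\beta|\ne1$. Reversing it if necessary, assume $|\beta|<1$. Fix $\vec n\in C\setminus\{0\}$, and let $x_0$ be the fixed point of its map. For large $M$, the ranges contain the images of $[x_0-1,x_0+1]$ under all initial parts of the cycle. The iterates of $x_0+1$ are then infinitely many vertices of one component.

Suppose instead that $\beta=1$, with $\alpha(\vec m)=0\ne\alpha(\vec m')$ and $\vec m,\vec m'\in C\setminus\{0\}$. Take $\vec n=\vec m+\varepsilon\vec m'$ with $0<\varepsilon\le1$. For some $M$ independent of $\varepsilon$, the ranges contain the images of $[-1,1]$ under all initial parts of the cycle. The component of 0 then contains all multiples of $\varepsilon\alpha(\vec m')$ in $[-1,1]$. Its size is unbounded as $\varepsilon\to0$.

For the converse, let $E$ be a set of couplings closed under reversal, such that $C_E=\bigcap_{e\in E}C_e\ne\{0\}$. For a counter sort $s$, the cycles of $E$ based at $s$ define a group $\mathcal H$ of maps, with parameters in $C_E$. Finitely many generators of $\mathcal H$ can be computed from a spanning tree. Consider the following condition.

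> $(*)$ All slopes in $\mathcal H$ are $\pm1$, and the translations in $\mathcal H$ are the maps $x\mapsto x+k\,t(\vec n)$, $k\in\mathbb Z$, for a form $t$ that vanishes either everywhere or nowhere on $C_E\setminus\{0\}$.

A bad cycle violates $(*)$ when $E$ consists of its couplings and their reverses. Conversely, suppose that no cycle is bad. Then all slopes are $\pm1$, and the translations form a subgroup of index at most 2, which is finitely generated. Each offset vanishes everywhere or nowhere on $C_E\setminus\{0\}$. Evaluation at one point of this set therefore embeds the subgroup into $\mathbb Q$, so the subgroup is cyclic.

Thus no cycle is bad iff $(*)$ holds for all $E$ and $s$. This is decidable. We check the slopes of the generators and compute generators of the translation subgroup. Linear programming then tells whether those that are non-zero on $C_E$ are proportional there and have no zero on $C_E\setminus\{0\}$.

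Finally, assume $(*)$ for all $E$ and $s$, and fix $M$. At $\vec n=0$ each range is a point. For $\vec n\ne0$, let $E=\{e\mid\vec n\in C_e\}$. An orbit of $\mathcal H$ lies in two cosets of $t(\vec n)\mathbb Z$. Either $t(\vec n)=0$, or $|t(\vec n)|\ge c|\vec n|$ for a constant $c>0$, because $C_E$ is generated by finitely many rays.

Every walk in $E$ from $s$ to a sort $s'$ acts as an element of $\mathcal H$ followed by one fixed walk from $s$ to $s'$. So from any vertex, the couplings reach $O(M)$ points of each range, uniformly in $\vec n$. The pairs of links that are not couplings add only a bounded number of edges. Hence $\mathcal F_M$ is narrow. □

For monadic signatures every cone is the whole orthant, which gives the following.

**Corollary 6.3**
Let all sorts of $\Sigma$ have dimension 1. Then $\mathfrak C(\Sigma)$ is decidable iff all links are unary, all cycles have slope $\pm1$, and the offset of each cycle of slope 1 is zero or has only positive or only negative coefficients. With one sort and one parameter, this means that every link has the form $\pm x+\alpha n$.

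So for one sort and one parameter, the restrictions on bound-linear indices are exactly the right ones, while the restriction on lower bounds can be dropped.

**Example 6.4**
With one sort and parameters $m,n$, the indices $i$, $m-i$ and $i+m+n$ together give a decidable class. The indices $i$, $m-i$ and $n-i$ do not, because a cycle has offset $n-m$. In both examples of the Introduction, the symbol $p$ can be given a sort of its own. Every cycle is then the identity, so the classes are decidable.

## 7. The Complexity of Bound-Linear Schemata

When both bounds may contain a counter, $\bigvee_{k=i}^{j}\top$ expresses $i\le j$. First-order logic on finite words is then available, so no algorithm for Theorem 2.6 can be elementary (Stockmeyer, 1974). Bound-linear schemata behave much better.

**Theorem 7.1**
The satisfiability problem for bound-linear schemata is complete for the following classes.

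| | unary numbers | binary numbers |
|---|---|---|
| flat | PSPACE | EXPSPACE |
| depth 2, or arbitrary depth | NEXPTIME | EXPSPACE |

Let $\phi$ be bound-linear. Replacing $n$ by $n-1$, we may consider only $n\ge1$. Using negation, we may assume that all iterations are disjunctions. Let $N$ be the size of $\phi$, and let $M$ be one more than the sum of the absolute values of its coefficients and constants. Thus $M=O(N)$ in unary and $M=2^{O(N)}$ in binary.

All counters stay in $X=[-Mn,Mn]\cap\mathbb Z$. We intersect every iteration with $X$. This does not change the value of $\phi$, and we can then evaluate subformulae at arbitrary counter values in $X$. All indices lie in $[-2Mn,2Mn]$.

### 7.1 Witnesses

Fix an interpretation. The *type* of $x\in X$ lists the truth values of the atoms of $\phi$ that contain a counter, when this counter is set to $x$. There are at most $2^N$ types.

**Definition 7.2**
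Let $W_0,\dots,W_N\subseteq X$. Write $x\sim_h y$ if $x$ and $y$ have the same type and

$$w\le b(x)\iff w\le b(y)$$

for every upper bound $b$ of $\phi$ and every $w\in W_0\cup\dots\cup W_{h-1}$. The sets form a *witness system* if, for each $h$, each lower bound $a$ and each $x\in X$ with $x\ge a$, there is $w\in W_h$ with $a\le w\le x$ and $w\sim_h x$. We write $W=\bigcup_hW_h$.

**Lemma 7.3**
There is a witness system with $|W|=2^{O(N^2)}$. In any witness system, the following holds for each subformula $\bigvee_{i=a}^b\chi$ and all values of the other counters: the least $x\ge a$ in $X$ that satisfies $\chi$, if there is one, belongs to $W$.

*Proof.* Let $m_h=|W_0\cup\dots\cup W_{h-1}|$. Each condition $w\le b(x)$ cuts $X$ into at most two intervals, so $\sim_h$ has at most $2^N(Nm_h+1)$ classes. For each lower bound $a$ and each class, put into $W_h$ the least element of the class that is at least $a$. Then

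$$m_{h+1}+1\le(m_h+1)(1+N^22^N),$$

which gives the bound.

For the second statement, we show by induction on $h$ that a subformula of depth at most $h$ keeps its value when its free counters are given $\sim_h$-equivalent values. For $h=0$, this follows from the definition of types.

Assume it for $h$, and consider $\bigvee_{i=a}^b\chi$ with $\chi$ of depth at most $h$. Let $x\ge a$ be the least solution of $\chi$. Some $w\in W_h$ with $a\le w\le x$ is equivalent to $x$, hence is also a solution. So $x=w\in W_h$.

Now give the other counters $\sim_{h+1}$-equivalent values. Since $\sim_{h+1}$ refines $\sim_h$, the solutions of $\chi$ are unchanged. Since $a$ contains no counter, the least solution $x\geq a$ is unchanged too. The iteration holds iff $x$ exists and $x\le b$, and this comparison is preserved by the definition of $\sim_{h+1}$. □

In particular, restricting all iterations to $W$ does not change the value of $\phi$.

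### 7.2 Small Models

Let $\|x\|$ denote the distance from $x$ to the nearest multiple of $n$.

**Lemma 7.4**
If $\phi$ is satisfiable, it has a model with $n\le2^{O(N^2+NM^2)}$.

*Proof.* Take a model $\mathcal I$ with least $n$, and a witness system of the size given by Lemma 7.3. The *window* of $u$ lists the values of $p_{kn\pm u+\gamma}$, for all symbols $p$ of $\phi$, both signs, $|k|\le2M$ and $|\gamma|\le M$. There are $2^{O(NM^2)}$ windows.

Suppose that $n$ exceeds the stated bound. By the pigeonhole principle, there are $u_1<u_2$ with the same window such that $[u_1-M,u_2+M]$ is contained in $(0,n/2)$ and contains no $\|w\|$ with $w\in W$.

Delete all integers $x$ with $u_1<\|x\|\le u_2$. They form blocks of length $u_2-u_1$, two in each period, separated by at least $2M$ retained integers. Put $n'=n-2(u_2-u_1)$. Let $\eta$ be the increasing bijection from $\mathbb Z$ onto the retained integers with $\eta(0)=0$. Then

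$$\eta(kn'\pm x)=kn\pm\eta(x),\qquad \eta(\gamma)=\gamma\ \text{ for }|\gamma|\le M.$$

Define $\mathcal I'$, with parameter $n'$, by $\mathcal I'(p_x)=\mathcal I(p_{\eta(x)})$. We claim that

$$\mathcal I(p_{\eta(y+\gamma)})=\mathcal I(p_{\eta(y)+\gamma})\qquad\text{for }|y|\le2Mn',\ |\gamma|\le M.\tag{2}$$

If no block lies between $\eta(y)$ and $\eta(y+\gamma)$, the two indices are equal. Otherwise exactly one block does. The two indices are then $kn\pm(u_1+\delta)$ and $kn\pm(u_2+\delta)$ in some order, with the same sign, $|k|\le2M$ and $|\delta|\le M$. So (2) follows from the equality of the windows.

We show by induction that a subformula holds in $\mathcal I'$ at counter values $\vec x$ in $[-Mn',Mn']$ iff it holds in $\mathcal I$ at $\eta(\vec x)$. For an indexed proposition, apply (2) with $y=\alpha n'+\beta x$. Arithmetic atoms keep their value because $n,n'>M$.

Consider $\bigvee_{i=a}^b\chi$. The map $\eta$ sends $a(n')$ to $a(n)$. If $\chi$ has no solution at or above $a$ in $\mathcal I$, it has none in $\mathcal I'$. Otherwise, its least such solution $w$ lies in $W$, so $w=\eta(w')$ for some $w'$. By induction, $w'$ is the least such solution in $\mathcal I'$.

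Write $b=\alpha n+\beta j+\gamma$, and let $x$ be the value of $j$ in $\mathcal I'$. No deleted integer is within $M$ of $w$, so $\eta(w'-\gamma)=w-\gamma$. As $\eta$ is increasing,

$$w'\le\alpha n'+\beta x+\gamma\iff w\le\alpha n+\beta\eta(x)+\gamma.$$

This completes the induction. Thus $\mathcal I'$ is a model with $1\le n'<n$, a contradiction. □

### 7.3 Proof of Theorem 7.1

*Upper bounds.* With unary numbers, Lemma 7.4 gives $n\le2^{O(N^3)}$. We guess $n$ and the truth values on $[-2Mn,2Mn]$, and evaluate $\phi$ in time $2^{O(N^4)}$. This proves membership in NEXPTIME.

For the space bounds, we guess $n$ in binary and let $u$ run from 0 to $\lfloor n/2\rfloor$. We guess the values $p_x$, for $|x|\le2Mn$, in order of increasing $\|x\|$. We keep only those for which $\|x\|$ is within $M$ of $u$, together with the values of the atoms without counter. These $O(NM^2)$ bits determine the type of every $x\in X$ with $\|x\|=u$.

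For a flat schema, one further bit per iteration records whether a solution has been found. With unary numbers, this uses polynomial space.

For an arbitrary schema with binary numbers, we first guess $W_0,\dots,W_N$ and the types of their elements, which takes exponential space. During the scan, we check these types and the condition of Definition 7.2. We then evaluate $\phi$ with all iterations restricted to $W$, which is correct by Lemma 7.3. In both cases, Savitch's theorem removes the nondeterminism.

*Lower bounds.* Write a computation of a deterministic machine with space $S$ as a word of consecutive configurations. The letter at $i+S$ is determined by the letters at $i-1$, $i$ and $i+1$, which one iteration can state. The first configuration is specified by atoms with constant indices and one iteration with constant bounds. An iterated disjunction states acceptance. This flat schema gives PSPACE-hardness when $S$ is written in unary, and EXPSPACE-hardness when it is written in binary.

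For depth 2, we use the NEXPTIME-complete problem of tiling a $2^k\times2^k$ torus with $k$ prescribed initial tiles (Börger, Grädel, & Gurevich, 1997). Each $i\in[0,n]$ carries a tile and two $k$-bit coordinates. Equality and adjacency of the coordinates of $i$ and $j$ are Boolean formulae of polynomial size.

Two formulae $\bigwedge_{i=0}^n\bigvee_{j=0}^n$ state that every position has a right neighbour and an upper neighbour. So all pairs of coordinates occur. A formula $\bigwedge_{i=0}^n\bigwedge_{j=0}^n$ states that equal coordinates carry equal tiles, that neighbours match, and that the prescribed tiles are in place. The conjunction is bound-linear, and it is satisfiable iff the tiling exists. □

## 8. Conclusion

For every frame and every signature, satisfiability is either decidable or r.e.-complete, and one algorithm handles all the decidable cases. These cases include schemata with several parameters, arbitrary coefficients and several indices. For bound-linear schemata, the doubly exponential bound improves to NEXPTIME, which is optimal already at depth 2.

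The classification is effective for signatures. For frames with prescribed ranges, we only know that narrowness is semi-decidable: for each $L$, the absence of components with more than $L$ vertices is a sentence of linear rational arithmetic. The algorithm of Section 4 does not need such a test, but whether narrowness is decidable remains open.
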